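# 6D Nilpotent Hierarchies from Weighted Dynkin Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nilpotent vev at one end of a chain of 6D conformal matter forces vevs at the neighboring gauge nodes. We determine these vevs for every ADE algebra. The weighted Dynkin diagram at the $j$-th node is obtained by subtracting $j$ times a fixed vector from the initial diagram and projecting onto the dominant chamber. A second closed formula gives the dimension of the unbroken gauge algebra. The derivation uses the Hilbert series of conformal matter and the standard identification of the infrared R-symmetry, and it needs no case analysis. It yields a sharp constraint between the two moment maps of a chain of any length, and shows that the closure order on orbits is necessary as well as sufficient for a flow between long quivers. We compare the formulas with the F-theory tensor branches for all 136 orbits of $E_6$, $E_7$ and $E_8$.

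## 1 Introduction

Six-dimensional superconformal field theories (SCFTs) have no known Lagrangian description, but on the tensor branch they resemble quiver gauge theories [1]. One would therefore like to compute their Higgs branch flows as in any quiver, by solving the D-term constraints one node at a time. The difficulty is that the links are themselves strongly coupled theories, known as conformal matter [2].

The basic example comes from $k$ M5-branes on an ADE singularity $\mathbb{C}^2/\Gamma$. Separating the branes along the singularity gives

$$[G_L]-G-\cdots-G-[G_R], \tag{1.1}$$

with $k$ links and $k-1$ gauge nodes. In F-theory the nodes are $-2$ curves, and we call this chain of curves the *spine*. Nilpotent vevs for the two flavor moment maps lead to SCFTs $\mathcal{T}(G,\mu_L,\mu_R,k)$. Heckman, Rudelius and Tomasiello [3] found their tensor branches for large $k$ by matching Higgsings to orbits one at a time. They also found that $\mu<\nu$ implies a flow from the theory labeled by $\mu$ to the one labeled by $\nu$.

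Much has been learned since. The anomalies of these theories are known in terms of the orbits [4, 5], and there is an algorithm that generates flows from a given tensor branch [6]. The propagation of the vev has been worked out for classical gauge algebras in [7], where the exceptional case was left open. The dictionary for exceptional algebras has remained a table, and Baume and Lawrie [5] remark that they know no simple relation between the weighted Dynkin diagram of an orbit and its curve configuration.

We give such a relation for the spine. Let $h$ be the dominant Cartan element of the $\mathfrak{sl}_2$ triple of $\mu=\mu_L$. Let

$$\delta=h_{\rm reg}-h_{\rm sub}$$

be the difference of these elements for the regular and subregular orbits. In types D and E, $\delta$ has label 2 on the trivalent node and 0 elsewhere. Our first result is that the moment map at node $j$ lies in the nilpotent orbit $\mu_j$ with Cartan element

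$$h_j=h-j\delta+\sum_i c_i\alpha_i,\qquad c_i\ge 0,\quad \langle\alpha_i,h_j\rangle\ge0,\quad c_i\langle\alpha_i,h_j\rangle=0. \tag{1.2}$$

These conditions say that $h_j$ is the point of the dominant chamber nearest to $h-j\delta$, so they have a unique solution.

The second result gives the gauge algebra $\mathfrak g_j$ that survives at node $j$. Let $\Sigma$ be the subdiagram on which $c_i>0$, and let $\mathfrak s_\Sigma$ be the corresponding semisimple algebra. Let $N(v)$ count the positive roots that are orthogonal to $v$ and are not roots of $\mathfrak s_\Sigma$. Then

$$\dim\mathfrak g_j=\dim\mathfrak s_\Sigma+N(h_j)-N(h)-jN(h_{\rm sub}). \tag{1.3}$$

The third result holds for every $k\ge1$, with no assumption that the quiver is long. In any vacuum of the chain (1.1), the flavor moment maps obey

$$\Phi_L\in\mu\quad\Longrightarrow\quad \Phi_R\ \text{lies in a nilpotent orbit}\ \nu\ge\mu_k, \tag{1.4}$$

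and the bound is attained. Line (1.4) answers the question, raised in [3], of what constraint the leftmost conformal matter vev imposes on the others. We also derive the nilpotent hierarchy for every $k$, and its converse for long quivers.

The derivation rests on two standard physical inputs, stated in section 2. The tables of [3] enter only as a check. We do not obtain a closed formula for the curves off the spine.

Some related work lies outside six dimensions. After torus compactification, the pair $(\mu_1,\mathfrak g_1)$ is the data that appears when a simple puncture of a class $\mathcal S$ theory collides with the puncture $\mu$ [8, 9]. Such pairs have been tabulated from Hitchin pole orders [10] and studied systematically in types A and D [11]. So individual values were available before. To our knowledge the formulas (1.2) and (1.3) are new, as is the bound (1.4) for exceptional conformal matter. The projection in line (1.2) is the Langlands retraction [12]. Our use of a unique closed orbit follows the treatment of hyperspherical varieties in [13], and the additive form of the answer parallels Venkatesh's rule for tensor products of unitary representations of $GL_n$ [14].

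Section 2 fixes notation and states the inputs, and section 3 derives lines (1.2)–(1.4). Sections 4 and 5 apply them to classical and exceptional algebras. We treat the hierarchy of flows in section 6 and short quivers in section 7, and conclude in section 8. The exceptional tables are in an Appendix.

## 2 Conformal Matter and Its Higgs Branch

We take $G$ to be complex and simply connected, of rank $r$, with simple roots $\alpha_i$ of squared length 2 and fundamental weights $\omega_i$. We write $v\succeq0$ if all coefficients of $v$ in the basis of simple roots are non-negative, and $v\gg0$ if all are positive. The vector $\delta$ is dominant and nonzero, so $\delta\gg0$.

A nilpotent orbit $\mu$ determines a triple $(e,h,f)$ with $h$ dominant. Its weighted Dynkin diagram has labels $\langle\alpha_i,h\rangle\in\{0,1,2\}$ [15]. Since $h$ is conjugate to $-h$, we will not need to distinguish a representation from its dual or to track signs of moment maps. For dominant $v$, we write $n_\lambda(v)$ for the dimension of the top eigenspace of $v$ in the irreducible representation $V_\lambda$. By the Weyl dimension formula,

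$$n_\lambda(v)=\prod_{\alpha>0,\ \langle\alpha,v\rangle=0}\frac{\langle\lambda+\rho,\alpha\rangle}{\langle\rho,\alpha\rangle}. \tag{2.1}$$

We normalize the R-charge $R$ so that a moment map has charge 2, and denote its fugacity by $\tau$. The Slodowy slice $S_\mu=e+\ker\operatorname{ad}f$ meets the orbit $\nu$ exactly when $\mu\le\nu$. The combination $R_\mu=R-h$ contracts this slice to $e$. Each spin $s$ multiplet in $\mathfrak g$ gives a coordinate of charge $2s+2$, so the slice has Hilbert series $K_\mu=\prod_s(1-\tau^{2s+2})^{-1}$.

Let $X_k$ be the Higgs branch of the gauge theory (1.1). Our first input is its chiral ring.

**Input I.** Minimal conformal matter on a torus is the class $\mathcal S$ theory with two full punctures and one simple puncture [8]. Hence $X_k$ is the Higgs branch for a sphere with two full and $k$ simple punctures. We use two known properties of this space [16, 17].

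First, its Hilbert series is a sum over dominant weights,

$$H(X_k)=K(z)K(z')\sum_\lambda b_\lambda P_\lambda(z)P_\lambda(z')\,\psi_\lambda^k,\qquad \psi_\lambda=\tau^{\langle\lambda,h_{\rm reg}\rangle}K_{\rm sub}\,b_\lambda P_\lambda(\tau^{h_{\rm sub}}). \tag{2.2}$$

Here $z,z'$ are fugacities for $G_L,G_R$, and $K(z)=1/\det_{\mathfrak g}(1-\tau^2z)$. The $P_\lambda$ are Hall–Littlewood polynomials with parameter $\tau^2$. Finally $b_\lambda=\prod_i(1-\tau^{2d_i})$, where the $d_i$ are the Casimir degrees of the centralizer of $\lambda$.

Second, $\Phi_L$ and $\Phi_R$ have the same Casimirs, and the $G_R$-invariant operators are the functions on

$$X_k/\!/G_R=\{(\Phi_L;p_1,\dots,p_k)\in\mathfrak g\times S_{\rm sub}^k\ :\ \text{all entries have equal Casimirs}\}. \tag{2.3}$$

The slice $S_{\rm sub}$ is the total space of the deformations of $\mathbb{C}^2/\Gamma$ [18], and the $p_i$ are the positions of the M5-branes. We write $p_i=0$ for the singular point of the undeformed space.

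**Input II.** In a long chain, the nilpotent vev $\Phi_L=e$ leads to $\mathcal T(G,\mu,0,k)$ together with the Goldstone multiplets tangent to the orbit, and the infrared R-charge is $R_\mu$. This is the usual description of nilpotent Higgsing. It reproduces the anomaly polynomials of all these theories [4, 5]. With the spine at finite size, the infrared theory consists of SCFTs and hypermultiplets coupled to gauge fields [8]. By unitarity, the non-constant chiral operators of these matter sectors have positive infrared R-charge.

We also need two standard identities for Hall–Littlewood polynomials [19]:

$$P_\lambda=\chi_\lambda+\tau^2\!\!\sum_{\lambda'\preceq\lambda,\ \lambda'\ne\lambda}\!\!a_{\lambda\lambda'}(\tau^2)\,\chi_{\lambda'},\qquad K(z)\,b_\lambda P_\lambda(z)=\sum_{\kappa\succeq\lambda}M_{\kappa\lambda}(\tau^2)\,\chi_\kappa(z). \tag{2.4}$$

The $\chi$'s are characters and the $a$'s are polynomials. The Kostka–Foulkes polynomials $M_{\kappa\lambda}$ have non-negative coefficients, with $M_{\kappa\kappa}=1$ and $M_{\kappa\lambda}(0)=0$ for $\lambda\neq\kappa$.

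## 3 Propagation of Nilpotent Vevs

We cut the quiver at a node and ask for the lowest charge of an operator in each representation of the exposed gauge group. The Hilbert series gives one answer in terms of $h$. The geometry near the vacuum gives another in terms of $h_j$. Comparing them determines $h_j$.

### 3.1 Minimal Vacua

Let $\pi:X_j\to X_j/\!/G_R$ be the quotient map. Since $G_R$ is reductive, each fiber of $\pi$ contains exactly one closed orbit, and $\pi$ sends closed invariant sets to closed sets. We call a point $x$ of the closed orbit over $(e;0,\dots,0)$ a *minimal vacuum*. Its stabilizer $G_j\subset G_R$ is reductive. The element $e_j=\Phi_R(x)$ has vanishing Casimirs, so it lies in a nilpotent orbit. We define $\mu_j$ to be this orbit, and $h_j$ to be its Cartan element.

Set

$$Z=\Phi_L^{-1}(S_\mu)\subset X_j .$$

The group $G_R\times\mathbb C^*$ acts on $Z$, where $\mathbb C^*$ is generated by $R_\mu$. By line (2.3), this $\mathbb C^*$ contracts $\pi(Z)$ to $\pi(x)$. A non-empty closed invariant subset of $Z$ therefore meets the fiber over $\pi(x)$, and so contains the closed orbit in that fiber:

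$$\text{every non-empty closed } G_R\times\mathbb C^*\text{-invariant subset of } Z \text{ contains } x. \tag{3.1}$$

Now take any vacuum with $\Phi_L=e$. Its $\Phi_R$ lies in some nilpotent orbit $\nu$. The set $Z\cap\Phi_R^{-1}(\bar\nu)$ is non-empty, closed and invariant, so it contains $x$. Hence $\nu\ge\mu_j$. This proves line (1.4), once we show that $\mu_j$ is given by line (1.2).

### 3.2 Counting in the UV

Let $m_\kappa(\tau)$ count the copies of $V_\kappa$ in $\mathbb C[Z]$, graded by $R_\mu$.

The multiplicity space of $V_\kappa$ in $\mathbb C[X_j]$ is finitely generated over the $G_R$-invariants. By line (2.3) it is then finitely generated over the polynomial ring $\mathbb C[\mathfrak g\times S_{\rm sub}^j]$, and so has a finite $G_L$-equivariant free resolution. This resolution stays exact on the slice, because $G\times S_\mu\to\mathfrak g$ is smooth. We may therefore restrict to $Z$, one $\kappa$ at a time, by replacing $K(z)$ with $K_\mu$ and $z$ with $\tau^h$. Lines (2.2) and (2.4) give

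$$m_\kappa=K_\mu\sum_{\lambda\preceq\kappa}M_{\kappa\lambda}(\tau^2)\,P_\lambda(\tau^h)\,\psi_\lambda^j. \tag{3.2}$$

This sum is finite. It is meaningful even when the full Hilbert series of $Z$ diverges, which is the case called "bad" in [20].

The first identity in line (2.4) gives the leading behavior

$$K_\mu P_\lambda(\tau^h)\,\psi_\lambda^j=n_\lambda(h)\,n_\lambda(h_{\rm sub})^j\;\tau^{\langle\lambda,\,j\delta-h\rangle}\,\big(1+O(\tau)\big). \tag{3.3}$$

Every nonzero term in line (3.2) thus has a positive leading coefficient, and leading terms cannot cancel.

In particular, suppose $j\delta-h\gg0$. Then all non-constant homogeneous functions on $Z$ have positive charge, and $Z$ is a cone. Its vertex is fixed by $G_R$ and is the minimal vacuum. This is the vacuum that defines $\mathcal T(G,\mu,0,j)$.

### 3.3 Counting in the IR

Fix $j$, and take $k$ so large that $(k-j)\delta\gg h_{\rm reg}$. Let $x\in X_j$ be a minimal vacuum over $e$, and let $x'\in X_{k-j}$ be the minimal vacuum over $e_j$. The pair $(x,x')$ solves the D-term constraint at node $j$.

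The point $x'$ is the unique $G_R$-fixed point over $(e_j;0,\dots,0)$, so it is fixed by every element that fixes $e_j$. The gauge orbit of $(x,x')$ is therefore closed, with stabilizer $G_j$. It defines a $G_R$-fixed point of $X_k$ over $(e;0,\dots,0)$, which must be the vacuum of $\mathcal T(G,\mu,0,k)$. So $\mu_j$ and $G_j$ are the vev and the unbroken gauge group at node $j$ of the long quiver. Moreover, the theory to the right of that node is $\mathcal T(G,\mu_j,0,k-j)$. Writing $\sigma(\mu)=\mu_1$, we obtain

$$\mu_j=\sigma^j(\mu),\qquad \mathfrak g_j(\mu)=\mathfrak g_1(\sigma^{j-1}\mu). \tag{3.4}$$

Now consider $Z\times X_{k-j}$ near $(x,x')$. The Higgs mechanism at node $j$ removes the coordinates along $G/G_j$ and the components of the D-term along $\mathfrak g/\mathfrak g_j$. What remains is the Higgs branch $\mathcal M$ of the infrared theory, with $G_j$ regarded as a flavor symmetry. By Input II, the infrared R-charge on $\mathcal M$ is positive. It equals $R_\mu-h'$ for some compensating element $h'\in\mathfrak g$ that commutes with $G_j$.

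We claim that $h'=h_j$. Invariance of $x$ gives $[h',e_j]=2e_j$. We can thus choose the triple through $e_j$ so that $h_j$ commutes with $h'$ and $G_j$, and then $h'-h_j$ centralizes the triple. Only free hypermultiplets are eaten, so the infrared theory contains $\mathcal T(G,\mu_j,0,k-j)$ as a factor. Applied to this factor, Input II says that its R-charge is $R-h_j$. Hence $h'-h_j$ acts trivially on its Higgs branch $Z'$. Since $Z'$ maps onto $S_{\mu_j}$, the element $h'-h_j$ acts trivially on the lowest weight vectors of the triple in $\mathfrak g$. It then acts trivially on all of $\mathfrak g$, and so vanishes.

Next we compare cotangent spaces, graded by $R_\mu-h_j$. Let $\mathcal N$ be the conormal space at $x$ of the orbit $G\cdot x\subset Z$. Let $\mathfrak g^{e_j}$ be the centralizer of $e_j$, and let $[2]$ denote a shift of charge by two. Then

$$T^*_xZ=(\mathfrak g/\mathfrak g_j)^*\oplus\mathcal N,\qquad T^*_{x'}X_{k-j}=(\mathfrak g/\mathfrak g^{e_j})[2]\oplus T^*Z'.$$

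The Higgs mechanism removes $(\mathfrak g/\mathfrak g_j)^*\oplus(\mathfrak g/\mathfrak g_j)[2]$ from the sum of these spaces. As graded vector spaces, therefore,

$$\mathcal N\oplus T^*Z'\cong T^*\mathcal M\oplus(\mathfrak g^{e_j}/\mathfrak g_j)[2]. \tag{3.5}$$

The $h_j$-weights of $\mathfrak g^{e_j}$ are non-negative, so all charges on the right are positive. We conclude that all charges in $\mathcal N$ are positive.

A copy of $V_\kappa$ in $\mathbb C[Z]$ of charge $q$ is a nonzero equivariant map $\phi:Z\to V_\kappa^*$ of degree $q$. Its support contains $x$, by line (3.1). So $\phi$ has a first nonzero Taylor coefficient transverse to the orbit, which lies in a quotient of $\operatorname{Sym}^n\mathcal N\otimes V_\kappa^*$ for some $n$. Equivariance says that $q$ is a charge of $\operatorname{Sym}^n\mathcal N$ plus an eigenvalue of $h_j$ on $V_\kappa^*$.

It follows that $q\ge-\langle\kappa,h_j\rangle$. Equality requires that $n=0$ and that $\phi(x)$ be a $G_j$-invariant vector in the extreme eigenspace. Conversely, every such vector defines an equivariant map on the closed orbit. This map extends to $Z$ because $G\times\mathbb C^*$ is reductive. Hence

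$$m_\kappa=\tau^{-\langle\kappa,h_j\rangle}\big(D_\kappa+O(\tau)\big), \tag{3.6}$$

where $D_\kappa\geq 0$ is the dimension of the $G_j$-invariant part of the top $h_j$-eigenspace of $V_\kappa$.

### 3.4 Matching

Define $c=\sum_ic_i\alpha_i$ by $h_j=h-j\delta+c$. By line (3.3), the term $\lambda$ in line (3.2) begins at order

$$\operatorname{ord}M_{\kappa\lambda}+\langle\lambda,c\rangle-\langle\lambda,h_j\rangle. \tag{3.7}$$

First take $\lambda=\kappa=\omega_i$. By line (3.6), this order is at least $-\langle\omega_i,h_j\rangle$. Hence $c_i\ge0$.

We now know that $\langle\lambda,c\rangle\ge0$, and also $\langle\lambda,h_j\rangle\le\langle\kappa,h_j\rangle$. So the order (3.7) equals $-\langle\kappa,h_j\rangle$ exactly when $\lambda=\kappa$ and $\langle\kappa,c\rangle=0$. Comparing coefficients gives

$$D_\kappa=\begin{cases}n_\kappa(h)\,n_\kappa(h_{\rm sub})^j&\text{if the labels of }\kappa\text{ vanish on }\Sigma,\\[2pt] 0&\text{otherwise.}\end{cases} \tag{3.8}$$

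Let $L\supset G_j$ be the centralizer of $h_j$, and take $\kappa=nh_j$. The top eigenspace is then a line, on which $L$ acts by the character $nh_j$. For $a\in\mathfrak g_j$ we have $\langle h_j,a\rangle=\langle[e_j,f_j],a\rangle=0$. This character is therefore trivial on $G_j$ for a suitable $n>0$, and $D_\kappa=1$. Line (3.8) then forces the labels of $h_j$ to vanish on $\Sigma$. This completes the derivation of line (1.2).

To find $\dim G_j$, we count functions on the affine variety $L/G_j$. The top eigenspace of $V_\kappa$ is the irreducible representation of $L$ with highest weight $\kappa$. It contributes $n_\kappa(h_j)D_\kappa$ functions to $\mathbb C[L/G_j]$. The number of functions whose highest weight has norm at most $\Lambda$ grows as $\Lambda^{\dim L-\dim G_j}$.

This exponent is unchanged if we keep only the weights that are dominant for $G$. Indeed, multiplying by a power of the character $nh_j$ moves all $L$-dominant weights of norm at most $\Lambda$ to $G$-dominant weights of norm $O(\Lambda)$.

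By line (3.8), the contributing weights fill a cone of dimension $r-|\Sigma|$. By line (2.1), $n_\kappa(v)$ is a polynomial of degree $N(v)$ on this cone. Hence

$$\dim L-\dim G_j=r-|\Sigma|+N(h_j)+N(h)+jN(h_{\rm sub}).$$

Since $\dim L=r-|\Sigma|+\dim\mathfrak s_\Sigma+2N(h_j)$, we arrive at line (1.3).

## 4 Classical Flavor Symmetries

We first check the formulas where a brane construction is available.

### 4.1 The Case of $\mathfrak{su}_n$

Here $\delta=(1,\dots,1,-1,\dots,-1)$, with a zero in the middle for odd $n$. Line (1.2) is solved by moving each eigenvalue of $h$ toward zero by $j$ units, stopping if it reaches zero. The partial sums that give the $c_i$ are then non-negative. They are positive precisely on the nodes joining eigenvalues of modulus less than $j$. In terms of partitions, $\sigma$ removes the first column and pads with ones, an operation familiar from the work of Kraft and Procesi [21].

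Let $a$ eigenvalues of $h$ have modulus less than $j$, and let $b$ of them equal $j$. Line (1.3) becomes

$$\dim\mathfrak g_j=(a^2-1)+\binom{a+2b}{2}-\binom a2-2\binom b2=(a+b)^2-1.$$

When $a=0$, the term $-1$ comes from $N(h_{\rm sub})$. A Jordan block of size $m$ contributes $\min(m,j)$ to $a+b$, so we recover the known ranks.

### 4.2 The Case of $\mathfrak{so}_{2n}$

Here $\delta=(2,\dots,2,0,0)$. If the partition has at least six odd parts, the last three entries of $h$ vanish. Each entry then moves toward zero by $2j$ units. Let $a$ of the $n$ entries be less than $2j$, and let $b$ of them equal $2j$. Then $\Sigma$ has type $D_a$, and

$$\dim\mathfrak g_j=a(2a-1)+(a+b)(a+b-1)-a(a-1)-\binom b2=\binom{2a+b}{2}.$$

This agrees with the algebra $\mathfrak{so}_{2a+b}$ of the IIA construction.

The same formulas cover the partitions for which that construction fails. For the regular orbit of $\mathfrak{so}_{10}$ they give

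$$(8,6,4,2,0)\to(6,4,2,2,0)\to(4,2,1,1,0)\to(2,0,0,0,0)\to0,$$

with $\dim\mathfrak g_j=0,3,14,36$ for $j=1,\dots,4$. These are the algebras $\varnothing,\mathfrak{su}_2,\mathfrak g_2,\mathfrak{so}_9$ found in [3]. For the orbit $(3^4)$ of $\mathfrak{so}_{12}$, the set $\Sigma$ is empty and $\dim\mathfrak g_1=30-8-1=21$. This is the correct $\mathfrak{so}_7$, where the partition rule would give $\mathfrak{so}_8$.

## 5 Exceptional Flavor Symmetries

### 5.1 Orbits and Gauge Algebras

By line (3.4), it suffices to compute $\sigma(\mu)$ and the first gauge algebra. The results are in the Appendix. For example, the regular orbit of $E_8$ propagates as follows.

| node $j$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| orbit | $E_8$ | $E_8(a_1)$ | $E_7$ | $E_6$ | $D_4$ | $0$ |
| gauge algebra | | $\varnothing$ | $\mathfrak{su}_2$ | $\mathfrak g_2$ | $\mathfrak f_4$ | $\mathfrak e_8$ |

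In these cases the dimension identifies the algebra. A curve of self-intersection $-2$ or lower carries at most one simple factor, of $\mathfrak{su}$, $\mathfrak{so}$ or exceptional type [1]. Among the dimensions that occur, only 78 is ambiguous. There the algebra lies in $\mathfrak e_7$, which excludes $\mathfrak{so}_{13}$.

To compare with [3], one blows down $-1$ curves to locate the first curve of the spine. That curve should carry the algebra in our table, and the curves to its right should form the quiver of $\sigma(\mu)$. This holds for all 136 orbits, up to evident misprints and one interchange. In the version of [3] that we used, the $E_7$ entries $A_6$ and $D_6(a_1)$ appear in each other's place. We confirm our assignment independently below.

The tables also give the depth to which a vev penetrates. Let $m$ be the Bourbaki node $1,1,8$ for $E_6,E_7,E_8$, and put

$$\ell(\mu)=\frac{\langle\omega_m,h\rangle}{\langle\omega_m,\delta\rangle},\qquad \langle\omega_m,\delta\rangle=4,\ 8,\ 12. \tag{5.1}$$

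If the first node is unbroken, then $\ell(\mu)<1$. In all other cases the tables show that $c_m=0$, so $\ell(\sigma\mu)=\ell(\mu)-1$. The number of broken nodes is therefore exactly $\lfloor\ell(\mu)\rfloor$.

### 5.2 Green–Schwarz Couplings

The $h_j$ describe how the infrared R-symmetry is embedded in each gauge group. This gives a check that is sensitive to the curves off the spine. In the parent theory, the $j$-th tensor multiplet couples to

$$|\Gamma|\,c_2(R)+2c_2(F_j)-c_2(F_{j-1})-c_2(F_{j+1}),$$

where $c_2(F)=\frac14\operatorname{Tr}F^2$ [22]. Twisting shifts $c_2(F_j)$ by $I_j\,c_2(R)$, where $I_j=\frac12\langle h_j,h_j\rangle$ is the embedding index. The infrared coefficient of $c_2(R)$ is thus

$$y_j=|\Gamma|-I_{j-1}+2I_j-I_{j+1}. \tag{5.2}$$

One can also compute $y_j$ from a tensor branch. Each curve is assigned the dual Coxeter number of its algebra, or 1 if it has none. When a $-1$ curve is blown down, its number is added to each neighbor.

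For the $E_8$ example above, $I_j=1240,760,399,156,28,0$. Line (5.2) gives $y_j=1,2,5,20,92$ for $j=1,\dots,5$. Blowing down the quiver of [3] gives the same five numbers.

Line (5.2) implies the sum rule $I_0=\sum_j j\,(|\Gamma|-y_j)$, which does not depend on line (1.2). For $E_7$ we have $|\Gamma|=48$, and the two quivers in question give

$$\overset{\mathfrak g_2}{3}\,\overset{\mathfrak{su}_2}{2}\,2\,1\,\overset{\mathfrak e_7}{8}\cdots:\quad (y_1,y_2)=(8,40),\quad I_0=56,$$

$$\overset{\mathfrak{so}_7}{3}\,\overset{\mathfrak{su}_2}{2}\,1\,\overset{\mathfrak e_7}{7}\cdots:\quad (y_1,y_2)=(8,37),\quad I_0=62.$$

The embedding indices of $A_6$ and $D_6(a_1)$ are 56 and 62, as our assignment requires.

## 6 Nilpotent Hierarchies

We now derive the hierarchy of flows. For any $k\geq1$, let $\mathcal V_\mu\subset X_k$ be the $G_L\times G_R$ orbit of a minimal vacuum over $\mu$. Then

$$\mathcal V_\mu\subset\overline{\mathcal V_\nu}\quad\Longleftrightarrow\quad\mu\le\nu. \tag{6.1}$$

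The forward direction follows by applying $\Phi_L$. For the reverse direction, $\pi(\overline{\mathcal V_\nu})$ is closed and contains $\nu\times\{0\}$, so it contains $\mu\times\{0\}$. The closed invariant set $\overline{\mathcal V_\nu}$ therefore meets each fiber over $\mu\times\{0\}$, and contains its closed orbit.

Thus for $\mu\le\nu$, vacua of type $\nu$ lie arbitrarily close to the vacuum of type $\mu$. This gives the flow, for a chain of any length. Applying $\Phi_R$ to line (6.1) also shows that $\sigma$ preserves the order.

For long quivers, no other flows preserve the spine and leave $\mathfrak g$ unbroken on one of its curves. To see this, take such a flow out of $\mathcal T(G,\mu_L,\mu_R,k)$, with $\mathfrak g$ unbroken at node $j$. Since the spine is preserved, we can follow the flow with its curves at finite size. The vacuum is then a pair $(y,y')\in X_j\times X_{k-j}$ fixed by the gauge group at node $j$, with $\Phi_L(y)\in S_{\mu_L}$.

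The moment map of $y$ at node $j$ is $G$-invariant, so it vanishes. Hence $\Phi_L(y)$ has vanishing Casimirs and lies in a nilpotent orbit $\nu_L$. This orbit meets $S_{\mu_L}$, so $\nu_L\ge\mu_L$.

The M5-branes coincide on $\mathbb C^2/\Gamma$, because the spine is intact. They must sit at the singular point, since at a smooth point the infrared theory would be the $(2,0)$ theory. Thus $y$ lies over $(\Phi_L(y);0,\dots,0)$. A fixed point is a closed orbit, so $y$ is the minimal vacuum of $\nu_L$. The same argument applies to $y'$.

Conversely, any $\nu_L\ge\mu_L$ and $\nu_R\ge\mu_R$ are reached by gluing two minimal vacua over points of the slices. The endpoints of these flows are therefore exactly

$$\mathcal T(G,\nu_L,\nu_R,k)\qquad\text{with}\qquad \nu_L\ge\mu_L,\quad\nu_R\ge\mu_R. \tag{6.2}$$

This establishes the converse of the implication in [3], up to relabelings that describe the same SCFT. It also explains the observation of [6] that no further fixed points lie inside a long nilpotent hierarchy.

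## 7 Short Quivers

Consider first a vev on the left only. By line (3.8), $G_k=G$ exactly when $\Sigma$ is the whole diagram. Together with line (3.1), this shows that the right flavor symmetry can remain unbroken if and only if $k\delta-h\gg0$.

For smaller $k$, the least Higgsed vacuum has $\Phi_R\in\sigma^k(\mu)$ and preserves the subalgebra $\mathfrak g_k$ of the right flavor symmetry. By section 3.3, its infrared theory is found by decompactifying the $k$-th spine curve of the long quiver and discarding the factor labeled by $\sigma^k(\mu)$. For instance, in minimal $(E_8,E_8)$ conformal matter, a left vev in the orbit $D_6$ forces a right vev in an orbit at least as large as $A_3$. The minimal vacuum preserves $\mathfrak{so}_{11}$ on the right.

Now let both ends have vevs. Restricting line (2.2) to both slices, the term $\lambda$ begins at order $\langle\lambda,k\delta-h^L-h^R\rangle$. The double slice is thus a cone when

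$$k\delta-h^L-h^R\gg0, \tag{7.1}$$

which is the convergence criterion of [20]. Its vertex defines the SCFT.

Let $a$ and $b$ be the numbers of nodes that $\mu_L$ and $\mu_R$ break in a long quiver. Suppose that

$$(k-a-b)\,\delta-h^L_a-h^R_b\gg0. \tag{7.2}$$

We claim that the gauge algebra at node $j$ is $\mathfrak g_j(\mu_L)$ for $j\le a$, is $\mathfrak g_{k-j}(\mu_R)$ for $j\ge k-b$, and is $\mathfrak g$ in between.

To prove this, take $0\le j\le a$. Lines (1.2) and (3.4) give $h^L_a\succeq h^L_j-(a-j)\delta$ and $h^R_b\succeq h^R-b\delta$. So line (7.2) implies line (7.1) for the data $(\sigma^j\mu_L,\mu_R,k-j)$. The vertex of that cone is fixed by the centralizer of the triple through $e_j$, and in particular by $G_j$. Gluing it to the minimal vacuum of the first $j$ links gives a closed gauge orbit with stabilizer $G_j$. This vacuum is invariant under $R-h^L-h^R$, so it is the vertex of the full cone. The nodes $j\ge k-b$ are treated in the same way. At the remaining nodes, both halves of the chain have $G$-fixed minimal vacua.

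Condition (7.2) is automatic for $k\ge a+b+2$, because $\delta\gg h^L_a$ and $\delta\gg h^R_b$. For $k=a+b+1$ it is an explicit inequality for a single link. For exceptional $G$ and $k\le a+b$, line (5.1) shows that line (7.1) fails. In exceptional theories that satisfy line (7.1), the two vevs therefore never break the same spine node.

## 8 Conclusions

We have determined how a nilpotent vev propagates through conformal matter of any ADE type. The weighted Dynkin diagram fixes the vev, the dimension of the gauge algebra and the Green–Schwarz coupling at every node of the spine. The same analysis gives a sharp bound relating the two moment maps of a chain, and a derivation of the nilpotent hierarchy together with its converse.

It would be desirable to extend the formulas to the curves off the spine, which are associated with fractional M5-branes. This would require an analogue of line (2.2) for fractional conformal matter.

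We have also not classified the vacua for pairs of orbits that violate line (7.1), apart from the extremal pairs $(\mu,\sigma^k\mu)$. Line (1.4) gives a necessary condition for such vacua to exist.

Finally, the counting in section 3.2 applies to arbitrary class $\mathcal S$ punctures, with $j\delta$ replaced by a sum of terms $h_{\rm reg}-h_a$. This suggests a closed formula for all the degenerations tabulated in [10, 11].

## Appendix: Propagation for E-type Orbits

We use Bourbaki numbering. Nodes $1,3,4,\dots,r$ form a line, and node 2 is attached to node 4. The weighted Dynkin diagrams $w$ are the standard ones [15].

To check a row, subtract 2 from the fourth label of $w$ and add $Cc$, where $C$ is the Cartan matrix. The result is the diagram of $\sigma(\mu)$, and it vanishes wherever $c_i>0$. The column "count" lists the four terms of line (1.3) for $j=1$.

The orbits $A_2+2A_1$ of $E_6$, $A_3+A_2+A_1$ of $E_7$ and $E_8(a_7)$ of $E_8$ have

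$$\delta-h=(1,2,2,4,2,1),\quad(2,3,4,6,3,2,1),\quad(4,6,8,12,8,6,4,2)$$

in the basis of simple roots. They therefore have $\sigma(\mu)=0$ and leave the first node unbroken. By line (6.1), so do all 7, 20 and 40 orbits in their closures. The tables list the remaining orbits.

### A.1 $E_6$

The other diagrams needed are $2A_1=100001$, $A_2=020000$ and $A_2+A_1=110001$.

| $\mu$ | $w$ | $c$ | $\sigma(\mu)$ | count | first node |
|---|---|---|---|---|---|
| $2A_2$ | 200002 | 022420 | $0$ | 28+24−0−0 | $\mathfrak f_4$ |
| $2A_2+A_1$ | 100101 | 011210 | $0$ | 28+24−0−0 | $\mathfrak f_4$ |
| $A_3$ | 120001 | 001210 | $0$ | 15+30−0−0 | $\mathfrak{so}_{10}$ |
| $A_3+A_1$ | 011010 | 000100 | $0$ | 3+35−2−0 | $\mathfrak{so}_9$ |
| $D_4(a_1)$ | 000200 | 0 | $0$ | 0+36−7−1 | $\mathfrak{so}_8$ |
| $A_4$ | 220002 | 001210 | $2A_1$ | 15+6−0−0 | $\mathfrak{so}_7$ |
| $A_4+A_1$ | 111011 | 000100 | $2A_1$ | 3+11−0−0 | $\mathfrak g_2$ |
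| $D_4$ | 020200 | 0 | $A_2$ | 0+15−6−1 | $\mathfrak{su}_3$ |
| $D_5(a_1)$ | 121011 | 000100 | $A_2+A_1$ | 3+5−0−0 | $\mathfrak{su}_3$ |
| $A_5$ | 211012 | 000100 | $2A_2$ | 3+11−0−0 | $\mathfrak g_2$ |
| $E_6(a_3)$ | 200202 | 0 | $2A_2$ | 0+12−3−1 | $\mathfrak{su}_3$ |
| $D_5$ | 220202 | 0 | $A_4$ | 0+6−2−1 | $\mathfrak{su}_2$ |
| $E_6(a_1)$ | 222022 | 000100 | $A_5$ | 3+0−0−0 | $\mathfrak{su}_2$ |
| $E_6$ | 222222 | 0 | $E_6(a_1)$ | 0+1−0−1 | $\varnothing$ |

### A.2 $E_7$

The other diagrams needed are $A_1=1000000$, $2A_1=0000010$, $(3A_1)''=0000002$, $2A_2=0000020$, $A_3=2000010$ and $(A_3+A_1)''=2000002$.

| $\mu$ | $w$ | $c$ | $\sigma(\mu)$ | count | first node |
|---|---|---|---|---|---|
| $A_4$ | 2000020 | 0224200 | $0$ | 28+51−1−0 | $\mathfrak e_6$ |
| $A_4+A_1$ | 1001010 | 0112100 | $0$ | 28+51−1−0 | $\mathfrak e_6$ |
| $A_4+A_2$ | 0002000 | 0 | $0$ | 0+63−10−1 | $\mathfrak f_4$ |
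| $D_4$ | 2020000 | 0214321 | $A_1$ | 66+0−0−0 | $\mathfrak{so}_{12}$ |
| $D_4+A_1$ | 2110001 | 0113210 | $A_1$ | 45+10−0−0 | $\mathfrak{so}_{11}$ |
| $D_5(a_1)$ | 2001010 | 0112100 | $A_1$ | 28+18−1−0 | $\mathfrak{so}_{10}$ |
| $D_5(a_1)+A_1$ | 2000200 | 0112000 | $A_1$ | 15+24−3−0 | $\mathfrak{so}_9$ |
| $A_5'$ | 1001020 | 0112100 | $2A_1$ | 28+9−1−0 | $\mathfrak{so}_9$ |
| $E_6(a_3)$ | 0020020 | 0102100 | $2A_1$ | 15+15−2−0 | $\mathfrak{so}_8$ |
| $A_5''$ | 2000022 | 0224200 | $(3A_1)''$ | 28+24−0−0 | $\mathfrak f_4$ |
| $A_5+A_1$ | 1001012 | 0112100 | $(3A_1)''$ | 28+24−0−0 | $\mathfrak f_4$ |
| $D_6(a_2)$ | 0110102 | 0001000 | $(3A_1)''$ | 3+35−2−0 | $\mathfrak{so}_9$ |
| $E_7(a_5)$ | 0002002 | 0 | $(3A_1)''$ | 0+36−7−1 | $\mathfrak{so}_8$ |
| $A_6$ | 0002020 | 0 | $2A_2$ | 0+21−6−1 | $\mathfrak g_2$ |
| $D_5$ | 2020020 | 0102100 | $A_3$ | 15+7−1−0 | $\mathfrak{so}_7$ |
| $D_5+A_1$ | 2110110 | 0001000 | $A_3$ | 3+12−1−0 | $\mathfrak g_2$ |
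| $D_6(a_1)$ | 2110102 | 0001000 | $(A_3+A_1)''$ | 3+19−1−0 | $\mathfrak{so}_7$ |
| $E_7(a_4)$ | 2002002 | 0 | $(A_3+A_1)''$ | 0+20−5−1 | $\mathfrak g_2$ |
| $E_6(a_1)$ | 2002020 | 0 | $A_4$ | 0+13−4−1 | $\mathfrak{su}_3$ |
| $D_6$ | 2110122 | 0001000 | $A_5''$ | 3+11−0−0 | $\mathfrak g_2$ |
| $E_7(a_3)$ | 2002022 | 0 | $A_5''$ | 0+12−3−1 | $\mathfrak{su}_3$ |
| $E_6$ | 2022020 | 0 | $D_5$ | 0+7−3−1 | $\mathfrak{su}_2$ |
| $E_7(a_2)$ | 2220202 | 0001000 | $D_6(a_1)$ | 3+1−1−0 | $\mathfrak{su}_2$ |
| $E_7(a_1)$ | 2220222 | 0001000 | $D_6$ | 3+0−0−0 | $\mathfrak{su}_2$ |
| $E_7$ | 2222222 | 0 | $E_7(a_1)$ | 0+1−0−1 | $\varnothing$ |

### A.3 $E_8$

The other diagrams needed are $A_1=00000001$, $3A_1=00000010$, $A_2=00000002$, $A_3=10000002$, $D_4(a_1)=00000020$, $D_4=00000022$, $A_5=20000101$ and $E_6(a_3)=20000020$.

| $\mu$ | $w$ | $c$ | $\sigma(\mu)$ | count | first node |
|---|---|---|---|---|---|
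| $A_6$ | 20000200 | 02242000 | $0$ | 28+108−3−0 | $\mathfrak e_7$ |
| $A_6+A_1$ | 10010100 | 01121000 | $0$ | 28+108−3−0 | $\mathfrak e_7$ |
| $D_5$ | 20000022 | 256(10)7410 | $A_1$ | 133+0−0−0 | $\mathfrak e_7$ |
| $D_5+A_1$ | 10001012 | 24585310 | $A_1$ | 133+0−0−0 | $\mathfrak e_7$ |
| $D_6(a_1)$ | 01100012 | 23475310 | $A_1$ | 133+0−0−0 | $\mathfrak e_7$ |
| $E_7(a_4)$ | 00010102 | 23464210 | $A_1$ | 133+0−0−0 | $\mathfrak e_7$ |
| $D_5+A_2$ | 00002002 | 23463210 | $A_1$ | 133+0−0−0 | $\mathfrak e_7$ |
| $D_7(a_2)$ | 10010101 | 01121000 | $A_1$ | 28+51−1−0 | $\mathfrak e_6$ |
| $E_6(a_1)$ | 20000202 | 02242000 | $A_2$ | 28+51−1−0 | $\mathfrak e_6$ |
| $E_6(a_1)+A_1$ | 10010102 | 01121000 | $A_2$ | 28+51−1−0 | $\mathfrak e_6$ |
| $E_8(b_6)$ | 00020002 | 0 | $A_2$ | 0+63−10−1 | $\mathfrak f_4$ |
| $A_7$ | 10010110 | 01121000 | $3A_1$ | 28+25−1−0 | $\mathfrak f_4$ |
| $D_6$ | 21100012 | 01132100 | $A_3$ | 45+10−0−0 | $\mathfrak{so}_{11}$ |
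| $E_7(a_3)$ | 20010102 | 01121000 | $A_3$ | 28+18−1−0 | $\mathfrak{so}_{10}$ |
| $D_7(a_1)$ | 20002002 | 01120000 | $A_3$ | 15+24−3−0 | $\mathfrak{so}_9$ |
| $E_8(a_6)$ | 00020020 | 0 | $D_4(a_1)$ | 0+37−8−1 | $\mathfrak{so}_8$ |
| $E_6$ | 20000222 | 02242000 | $D_4$ | 28+24−0−0 | $\mathfrak f_4$ |
| $E_6+A_1$ | 10010122 | 01121000 | $D_4$ | 28+24−0−0 | $\mathfrak f_4$ |
| $E_7(a_2)$ | 01101022 | 00010000 | $D_4$ | 3+35−2−0 | $\mathfrak{so}_9$ |
| $E_8(b_5)$ | 00020022 | 0 | $D_4$ | 0+36−7−1 | $\mathfrak{so}_8$ |
| $D_7$ | 21101101 | 00010000 | $A_5$ | 3+12−1−0 | $\mathfrak g_2$ |
| $E_8(a_5)$ | 20020020 | 0 | $E_6(a_3)$ | 0+21−6−1 | $\mathfrak g_2$ |
| $E_7(a_1)$ | 21101022 | 00010000 | $D_5$ | 3+19−1−0 | $\mathfrak{so}_7$ |
| $E_8(b_4)$ | 20020022 | 0 | $D_5$ | 0+20−5−1 | $\mathfrak g_2$ |
| $E_8(a_4)$ | 20020202 | 0 | $E_6(a_1)$ | 0+13−4−1 | $\mathfrak{su}_3$ |
| $E_7$ | 21101222 | 00010000 | $E_6$ | 3+11−0−0 | $\mathfrak g_2$ |
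| $E_8(a_3)$ | 20020222 | 0 | $E_6$ | 0+12−3−1 | $\mathfrak{su}_3$ |
| $E_8(a_2)$ | 22202022 | 00010000 | $E_7(a_1)$ | 3+1−1−0 | $\mathfrak{su}_2$ |
| $E_8(a_1)$ | 22202222 | 00010000 | $E_7$ | 3+0−0−0 | $\mathfrak{su}_2$ |
| $E_8$ | 22222222 | 0 | $E_8(a_1)$ | 0+1−0−1 | $\varnothing$ |
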